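\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[text={6in,8.6in},centering]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hn}{\mathbb{H}^{N}}
\newcommand{\dvg}{\,{\rm d}V_g}
\newcommand{\ds}{\,{\rm d}s}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[The Gelfand equation on Riemannian models]{Stability, Morse index and intersection numbers of radial solutions to $-\Delta_g u=e^u$\\ on Riemannian models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the radial smooth solutions of $-\Delta_g u=e^u$ on an $N$-dimensional Riemannian model. We prove that they are all stable and ordered whenever the tenth root of the volume of geodesic balls is a convex function of the radius. This covers every Cartan--Hadamard model with $N\ge10$, and the exponent is optimal. For $3\le N\le 9$ we determine the radial Morse index and the number of intersections of two solutions up to a bounded error. On the hyperbolic space we show that the Morse index increases by exactly one across each term of a sequence of thresholds, and that it determines the number of intersections up to one. This monotonicity fails on general Cartan--Hadamard models.
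\end{abstract}

\maketitle

\section{Introduction}

We consider the Gelfand equation
\begin{equation}\label{main}
-\Delta_g u=e^u\quad\text{in } M,
\end{equation}
where $(M,g)$ is a Riemannian model of dimension $N\ge2$ with pole $o$ and metric $g={\rm d}r^2+\psi(r)^2\,{\rm d}\omega^2$. For $\alpha\in\R$, let $u_\alpha$ be the radial smooth solution with $u_\alpha(o)=\alpha$.

In $\R^N$ the family $\{u_\alpha\}$ is a single orbit of the scaling group, and it can be studied in a phase plane \cite{JL}. For $N\ge10$ the solutions are stable and ordered. For $N\le9$ they are unstable \cite{Fa}, and if $3\le N\le9$ any two of them meet infinitely often \cite{Te}. Scaling is also the basis of the theorem of Nagasaki and Suzuki \cite{NS}, reproved in \cite{Ko}, that in a Euclidean ball the Morse index grows by one at each turning point of the solution curve.

On curved models there is no scaling. After several works on the Lane--Emden equation, see e.g.\ \cite{BFG,Ha,MS}, equation \eqref{main} was studied by Berchio, Ferrero, Ganguly and Roychowdhury \cite{BFGR}, for models such that $\psi'/\psi$ has a positive limit at infinity. For $N\le 9$ they found a threshold $\eta$ such that $u_\alpha$ is stable exactly when $\alpha\le\eta$, and they showed that two unstable solutions meet at least once. For $N\ge10$ they proved that all solutions are stable and ordered, under the further condition $(\log\psi')''>0$. More recently, Jiang and Zhou \cite{JZ} obtained results of the same type for a H\'enon version of \eqref{main} on the hyperbolic space $\hn$, by reducing it to the weighted Euclidean equations of \cite{Ba,BN}. These papers decide whether a solution is stable and whether two solutions meet. They do not count unstable directions or intersections.

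The present paper has two aims. The first is to remove the auxiliary hypotheses of \cite{BFGR}. In particular, we replace $(\log\psi')''>0$ by a much weaker condition on the volume of balls, with the best possible exponent, and we show that the condition cannot simply be dropped. The second is to describe the unstable range. For $3\le N\le 9$ we compute the radial Morse index and the intersection numbers up to a bounded error on every model of \cite{BFGR}. On $\hn$ we obtain an exact picture, which includes the analogue of the Nagasaki--Suzuki theorem. The main new ingredient is a two-sided bound for the difference between $\partial_\alpha u_\alpha$ and the generator of Euclidean dilations, which takes the place of scale invariance.

The results are stated in Section \ref{s2}. Section \ref{s3} introduces a planar system, used throughout, and deduces from it the behaviour of solutions at infinity. Section \ref{s4} contains the estimates behind the other results, whose proofs are completed in Section \ref{s5}. The Euclidean facts we need are collected in the Appendix.

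\section{Statement of the problem and main results}\label{s2}

\subsection{Notations}
We keep the labels of \cite{BFGR} for the following conditions:
\begin{gather}
\psi\in C^2([0,\infty)),\quad \psi>0\text{ in }(0,\infty),\quad \psi(0)=\psi''(0)=0,\quad\psi'(0)=1;\tag{A1}\label{A1}\\
\psi'>0\text{ in }(0,\infty);\tag{A2}\label{A2}\\
\lim_{r\to\infty}\psi'(r)/\psi(r)=\Lambda\in(0,\infty].\tag{A3}\label{A3}
\end{gather}
Condition \eqref{A1} is always in force; the other two are assumed only where stated. The model is Cartan--Hadamard exactly when $\psi$ is convex. We put
\[
S=\psi^{N-1},\qquad H=\frac{S'}{S},\qquad V(r)=\int_0^rS\ds,\qquad \Theta=\frac VS,\qquad T(r)=\int_0^r\Theta\ds .
\]
Thus $V(r)$ is a constant multiple of the volume of the geodesic ball $B_r$, and $\Theta'=1-H\Theta$. For radial functions we write $\Delta w=w''+Hw'=(Sw')'/S$. The function $u_\alpha$ solves
\begin{equation}\label{ode}
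\Delta u+e^u=0\quad(r>0),\qquad u(0)=\alpha,\quad u'(0)=0 .
\end{equation}
It is global and decreasing, see \eqref{basic} below. Since \eqref{ode} is equivalent to a Volterra equation, $u_\alpha$ depends smoothly on $\alpha$. The function $v_\alpha:=\partial_\alpha u_\alpha$ satisfies $\Delta v_\alpha+e^{u_\alpha}v_\alpha=0$, $v_\alpha(0)=1$, $v_\alpha'(0)=0$.

\subsection{Asymptotic behaviour}

\begin{theorem}\label{t:asym}
Let $N\ge2$ and $\alpha\in\R$.
\begin{itemize}
\item[$(i)$] If $\Theta\in L^1(0,\infty)$, then $u_\alpha$ has a finite limit at infinity.
\item[$(ii)$] If $\Theta\notin L^1(0,\infty)$, then $u_\alpha(r)\to-\infty$. If \eqref{A3} holds as well, then
\[
u_\alpha(r)=-\log T(r)+o(1)\qquad\text{as }r\to\infty .
\]
\end{itemize}
\end{theorem}

\begin{remark}
The condition $\Theta\notin L^1$ expresses the stochastic completeness of $M$. Its role for the Lane--Emden equation was found by Muratori and Soave \cite{MS}. In \cite[Theorem 2.2]{BFGR} the alternative is stated in terms of $\psi/\psi'$, assuming that $[\log(\psi'/\psi)]'$ is bounded at infinity when $\Lambda=\infty$. Without that assumption $\psi/\psi'$ is the wrong quantity. Indeed, for large $r$ let $H$ be the sum of $r$ and of nonnegative bumps of finite total width, chosen so that $\log S-r^3$ is bounded. Then $\Lambda=\infty$ and $\psi/\psi'\notin L^1$, but $\Theta=O(r^{-2})$, so all solutions are bounded.
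\end{remark}

\subsection{Stability results and intersection properties of solutions}
Let
\[
Q_\alpha(\varphi)=\int_M\big(|\nabla_g\varphi|_g^2-e^{u_\alpha}\varphi^2\big)\dvg,\qquad\varphi\in C_c^\infty(M).
\]
The solution $u_\alpha$ is \emph{stable} if $Q_\alpha\ge0$. Its \emph{Morse index} is the supremum of the dimensions of the subspaces on which $Q_\alpha$ is negative definite. The \emph{radial Morse index} $m(\alpha)$ is defined in the same way, using radial functions only. By Sturm's oscillation theorem, $m(\alpha)$ is the number of zeros of $v_\alpha$ in $(0,\infty)$, and $u_\alpha$ is stable if and only if $m(\alpha)=0$. For $\alpha\neq\beta$ we denote by $I(\alpha,\beta)$ the number of zeros of $u_\alpha-u_\beta$ in $(0,\infty)$.

We begin with high dimensions.

\begin{theorem}\label{t:high}
Let $N\ge10$.
\begin{itemize}
\item[$(i)$] Assume that $V^{1/10}$ is convex. Then every $u_\alpha$ is stable, and $u_\alpha>u_\beta$ in $M$ whenever $\alpha>\beta$. The assumption holds if $\psi^{(N-1)/9}$ is convex, and in particular on every Cartan--Hadamard model.
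\item[$(ii)$] For every $0<n<10$ there is an $N$-dimensional model satisfying \eqref{A1}--\eqref{A3}, with $V^{1/n}$ convex, on which some $u_\alpha$ is unstable.
\end{itemize}
\end{theorem}

\begin{remark}
Under \eqref{A1}--\eqref{A2}, the condition $(\log\psi')''>0$ of \cite{BFGR} forces $\psi''>0$. Hence $(i)$ contains \cite[Theorems 2.7 and 2.9-$(iii)$]{BFGR}, and it requires neither \eqref{A2} nor \eqref{A3}. By $(ii)$ and \cite[Theorem 2.5]{BFGR}, both of those theorems are false under \eqref{A1}--\eqref{A3} alone. We do not claim that the convexity of $V^{1/10}$ is necessary on each individual model.

The change of variable used on $\hn$ in \cite{JZ}, and credited there to Ioku and Toyoshima, extends to other models. Combined with Bae's separation criterion (see \cite{Ba} and the Appendix of \cite{JZ}), it gives a sufficient condition on the Green function instead of the volume, and thereby another route to the Cartan--Hadamard case of $(i)$.
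\end{remark}

Next we count unstable directions and intersections. We write $\beta_+=\max\{\beta,0\}$ and
\[
\nu_N=\tfrac12\sqrt{(N-2)(10-N)},
\]
and we denote by $\lambda_1(M)$ the bottom of the spectrum of $-\Delta_g$. It is positive under \eqref{A1}--\eqref{A3}, see \cite[Lemma 4.1]{BFG}.

\begin{theorem}\label{t:low}
Let $N\ge2$ and assume \eqref{A1}--\eqref{A3}.
\begin{itemize}
\item[$(i)$] All the numbers $m(\alpha)$ and $I(\alpha,\beta)$ are finite. There is $\varepsilon>0$ such that $u_\alpha$ is stable for $\alpha\le\log\lambda_1(M)+\varepsilon$.
\item[$(ii)$] If $3\le N\le9$, there is $C=C(M)$ such that, for all $\alpha>\beta$,
\[
\Big|m(\beta)-\frac{\nu_N}{2\pi}\,\beta_+\Big|\le C,\qquad \Big|I(\alpha,\beta)-\frac{\nu_N}{2\pi}\,\beta_+\Big|\le C .
\]
\end{itemize}
\end{theorem}

For $N\le9$, statement $(i)$ gives $\eta>\log\lambda_1(M)$, which is proved in \cite[Theorem 2.6]{BFGR} when $\psi/\psi'\notin L^1$. Statement $(ii)$ is a sharp quantitative form of \cite[Theorem 2.9-$(ii)$]{BFGR}. On the hyperbolic space we can be exact.

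\begin{theorem}\label{t:hyp}
Let $M=\hn$ with $2\le N\le9$. Then the Morse index of $u_\alpha$ equals $m(\alpha)$, and the following statements hold.
\begin{itemize}
\item[$(i)$] If $3\le N\le9$, there are $-\infty=\eta_0<\eta_1<\eta_2<\cdots$, with $\eta_k=2\pi k/\nu_N+O(1)$ as $k\to\infty$, such that
\[
m(\alpha)=k\qquad\text{for }\alpha\in(\eta_k,\eta_{k+1}].
\]
\item[$(ii)$] If $N=2$, there is $\eta_1\in\R$ such that $m(\alpha)=0$ for $\alpha\le\eta_1$ and $m(\alpha)=1$ for $\alpha>\eta_1$.
\item[$(iii)$] For all $\alpha>\beta$,
\[
m(\beta)\le I(\alpha,\beta)\le\min\{m(\alpha),\,m(\beta)+1\}.
\]
In particular, two distinct solutions of Morse index $k$ intersect exactly $k$ times.
\end{itemize}
\end{theorem}

\begin{remark}
The radial solutions of $-\Delta_gw=\lambda e^w$ in $B_\rho\subset\hn$, $w=0$ on $\partial B_\rho$, $\lambda>0$, are $w=u_\alpha-u_\alpha(\rho)$ with $\lambda=e^{u_\alpha(\rho)}$. Lemma \ref{l:mono} below shows, for every $\rho>0$, that all critical points of $\alpha\mapsto\lambda$ are nondegenerate and that the Morse index increases by one at each of them. This is the hyperbolic counterpart of \cite{NS}.
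\end{remark}

One might expect the index to be monotone on every model of nonpositive curvature. This is not so.

\begin{proposition}\label{p:ex}
For each $2\le N\le 9$ there are a Cartan--Hadamard model satisfying \eqref{A1}--\eqref{A3} and numbers $\alpha>\beta$ such that $m(\alpha)=1$ and $m(\beta)\ge2$.
\end{proposition}

\section{Proof of Theorem \ref{t:asym}}\label{s3}

Write $u=u_\alpha$ and $p=-u'$. Integrating \eqref{ode} gives $Sp=\int_0^rSe^u\ds$. Hence $p>0$ for $r>0$, and $\Theta e^u\le p\le\Theta e^\alpha$. A second integration yields
\begin{equation}\label{basic}
u\ge\alpha-e^\alpha T,\qquad e^{-u}\ge e^{-\alpha}+T .
\end{equation}
This proves that $u$ is global, and that it is bounded if and only if $\Theta\in L^1(0,\infty)$.

We now introduce the quantities
\[
P=\Theta p,\qquad R=\frac{\Theta e^u}{p},\qquad Z=PR=\Theta^2e^u .
\]
In $\R^N$, $P$ and $R$ are multiples of Milne's homology variables \cite{Ch}. As $r\to0$ we have $P\to0$, $Z\to0$ and $R\to1$. A dot will denote $\Theta\,{\rm d}/{\rm d}r$, which is the derivative with respect to $\log V$. From $p'=e^u-Hp$ and $H\Theta=1-\Theta'$ we get
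\begin{equation}\label{sys}
\dot P=Z-(1-2\Theta')P,\qquad \dot Z=Z(2\Theta'-P),\qquad \dot R=R(1-P-R).
\end{equation}
Note that the geometry enters only through $\Theta'$.

Assume \eqref{A3} and $\Theta\notin L^1$. Then $V\to\infty$, and $\Theta\to1/((N-1)\Lambda)<\infty$ by de l'H\^opital's rule. The ratio $p/\Theta$ is the mean of $e^u$ over $B_r$, so it tends to $0$ by \eqref{basic}. Therefore $P\to0$. By \eqref{sys}, $X=1/R$ solves the linear equation $\dot X=1-(1-P)X$, whence $X\to1$. Since $(e^{-u})'=\Theta X$, we conclude that $e^{-u}/T\to1$. \qed

\section{Preliminary results about stability and intersection properties}\label{s4}

We treat indices and intersections together by setting
\[
w_{\alpha,\beta}=\int_0^1v_{\beta+s(\alpha-\beta)}\ds .
\]
This function equals $(u_\alpha-u_\beta)/(\alpha-\beta)$ if $\alpha\ne\beta$, and $v_\alpha$ if $\alpha=\beta$. It solves
\begin{equation}\label{weq}
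\Delta w+Ww=0,\qquad w(0)=1,\quad w'(0)=0,
\end{equation}
where $W$ lies between $e^{u_\alpha}$ and $e^{u_\beta}$. In particular $0<W\le1/T$ by \eqref{basic}.

Let $\rho_k(\alpha,\beta)$ be the $k$-th positive zero of $w_{\alpha,\beta}$, with $\rho_k=\infty$ if there is none. We put $r_k(\alpha)=\rho_k(\alpha,\alpha)$ and $r_0=0$. The zeros are simple, so $\rho_k:\R^2\to(0,\infty]$ is continuous and symmetric, and it is $C^1$ where it is finite.

We shall also use the following consequence of Picone's identity. If $\xi>0$ is radial and $-\Delta\xi\ge q\,\xi$ for $r>0$, then
\begin{equation}\label{picone}
\int_M(\partial_r\varphi)^2\dvg\ge\int_Mq\,\varphi^2\dvg\qquad\text{for all }\varphi\in C_c^\infty(M\setminus\{o\}).
\end{equation}
As $N\ge2$, radial cut-offs show that it is enough to test $Q_\alpha$ on functions supported away from $o$.

\begin{lemma}\label{l:tail}
Assume \eqref{A3}. There is $\bar r=\bar r(M)$ such that every $w_{\alpha,\beta}$ has at most one zero in $[\bar r,\infty)$.
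\end{lemma}

\begin{proof}
Let $c=\min\{1,\Lambda/2\}$. We have $(\Delta+W)e^{-cr}\le(c^2-cH+1/T)e^{-cr}$. The last bracket tends to $-\infty$ if $\Lambda=\infty$. If $\Lambda<\infty$, then $T\to\infty$ and the bracket tends to $c^2-c(N-1)\Lambda<0$. So $e^{-cr}$ is a positive supersolution on a half-line independent of $\alpha$ and $\beta$, and Sturm's comparison theorem applies.
\end{proof}

\subsection{Low dimensions}
Let $t=\log r$ and $\epsilon=rH-(N-1)$. By \eqref{A1}, $\epsilon=O(r)$ as $r\to0$.

\begin{lemma}\label{l:emden}
Let $3\le N\le9$. There are positive constants $K,\gamma,C,r_*,\alpha_0$, with $Ke^{-\alpha_0/2}\le r_*\le1$, such that for $\alpha\ge\alpha_0$
\[
\Big|\log\frac{r^2e^{u_\alpha(r)}}{2(N-2)}\Big|\le C\big[(re^{\alpha/2})^{-\gamma}+r\big]\qquad\text{whenever }Ke^{-\alpha/2}\le r\le r_* .
\]
\end{lemma}

\begin{proof}
The function $y=u_\alpha+2t-\log[2(N-2)]$ satisfies
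\[
y_{tt}+(N-2+\epsilon)y_t+2(N-2)(e^y-1)=2\epsilon .
\]
Put $Y=(y,y_t)$. For $\epsilon=0$, the linearization at $Y=0$ has eigenvalues $-\frac{N-2}{2}\pm i\nu_N$. Hence there are a Euclidean norm $\|\cdot\|$ on $\R^2$ and constants $\gamma,\delta,C_1>0$ such that
\[
\frac{{\rm d}}{{\rm d}t}\|Y\|\le-\gamma\|Y\|+C_1e^t\qquad\text{a.e.\ where }\|Y\|\le\delta\text{ and }t\le0 .
\]
By \eqref{blow} and \eqref{focus} in the Appendix, we can fix $K$ so that $\|Y\|\le\delta/2$ at $r=Ke^{-\alpha/2}$ for all large $\alpha$. Choose $r_*\le1$ with $C_1r_*<\delta/2$. A continuation argument then gives
\[
\|Y\|\le\tfrac\delta2\,(re^{\alpha/2}/K)^{-\gamma}+C_1r<\delta\qquad\text{on }[Ke^{-\alpha/2},r_*].\qedhere
\]
\end{proof}

\subsection{High dimensions}
For $n>1$ a direct computation gives
\begin{equation}\label{conv}
(V^{1/n})''=\frac{V^{1/n}}{n\,\Theta^2}\Big(\frac1n-\Theta'\Big).
\end{equation}
Suppose that $\Psi=S^{1/(n-1)}$ is convex. Then $\Psi'$ is positive and nondecreasing, so $V\ge\Psi^n/(n\Psi')$, that is, $H\Theta\ge(n-1)/n$. Thus
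\begin{equation}\label{conv2}
S^{1/(n-1)}\text{ convex}\quad\Longrightarrow\quad\Theta'\le1/n\quad\Longleftrightarrow\quad V^{1/n}\text{ convex}.
\end{equation}

\begin{lemma}\label{l:high}
If $\Theta'\le1/10$, then $e^{u_\alpha}<\frac{4}{25}\,\Theta^{-2}$ in $(0,\infty)$ for every $\alpha$.
\end{lemma}

\begin{proof}
Let $\delta=\frac1{10}-\Theta'\ge0$ and $F=\frac2{25}+\frac25P-Z$. By \eqref{sys},
\[
\dot F=\tfrac25\big(\tfrac15-P\big)^2+\tfrac4{25}\,\delta-\big(\tfrac15+P+2\delta\big)F .
\]
Since $F>0$ for small $r$, it follows that $F>0$ everywhere. Consequently $\dot P\le Z-\frac45P<\frac25(\frac15-P)$. As $P\to0$ at the pole, this gives $P<\frac15$. Hence $Z<\frac2{25}+\frac25P<\frac4{25}$.
\end{proof}

\subsection{The hyperbolic space}
Here $\psi=\sinh r$ and $N\ge2$ is arbitrary. We fix $\alpha$, omit it from the notation, and put
\[
L=\Delta+e^u,\qquad\kappa=-H'=\frac{N-1}{\sinh^2r},\qquad\chi=r\coth r,\qquad h=\sinh r\cosh r-r=\chi'\sinh^2r .
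\]
We first record some elementary bounds:
\begin{equation}\label{theta}
\frac{\tanh r}{N}\le\Theta\le\frac{\tanh r}{N-1},\qquad\Theta\le\frac2N\tanh\frac r2 .
\end{equation}
The lower bound is $\Theta'\le1/N$, which follows from \eqref{conv2}. The upper bounds follow by integrating $(S\tanh r)'\ge(N-1)S$ and
\[
\Big(S\tanh\frac r2\Big)'=\frac{1+(N-1)\cosh r}{1+\cosh r}\,S\ge\frac N2\,S .
\]
Now $\chi'/2$ is the function $\Theta$ of $\mathbb H^3$. Therefore $\frac23\le\chi'\coth r\le1$, $\chi'\le\frac43\tanh\frac r2$ and $\chi''=2-2\chi'\coth r$. In particular $\Delta\chi=2+(N-3)\chi'\coth r$. Denoting by $c_-$ and $c_+$ the smaller and the larger of $2N/3$ and $N-1$, we obtain
\begin{equation}\label{chi}
c_-\le\Delta\chi\le c_+,\qquad\chi'=\frac1S\int_0^rS\,\Delta\chi\ds\le c_+\Theta .
\end{equation}

\begin{lemma}\label{l:apriori}
Let $P_0=2(N+2)/N^2$. Then $Z\le\frac{N+2}{4N}$, $P\le P_0$ and $R\ge1-P_0$.
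\end{lemma}

\begin{proof}
Let $c=N/(N+2)\ge\frac12$ and $G=1-cP-R$. From \eqref{sys}, $\Theta'\le1/N$ and $1-c=2c/N$ we obtain
\[
\dot G\ge c(2c-1)P^2+\big[(2c-1)P-R\big]G\ge\big[(2c-1)P-R\big]G .
\]
As $\log V\to-\infty$, we have $G\to0$ and the square bracket tends to $-1$. Multiplying by the integrating factor and integrating from $-\infty$, we find $G\ge0$. Hence $Z\le P(1-cP)\le1/(4c)$. Moreover $\dot P\le P(2/N-cP)$, which gives $P\le P_0$. Finally $\dot R\ge R(1-P_0-R)$ and $R\to1$ at the pole, so $R\ge1-P_0$.
\end{proof}

In $\R^N$, scale invariance means that $2v=2+ru'$. On $\hn$ we measure the failure of this identity by
\[
\zeta=2+ru'-2v .
\]
Differentiating \eqref{ode} with respect to $r$, we find
\begin{equation}\label{Lp}
Lp=\kappa p,\qquad L\zeta=f:=(N-1)\chi'p=\kappa hp .
\end{equation}
The next lemma is the key estimate.

\begin{lemma}\label{l:zeta}
For all $r>0$ we have $0<\zeta<\frac{N-1}{2}\,e^{-u}\Delta\chi$.
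\end{lemma}

\begin{proof}
{\bf Step 1.} We prove the lower bound, together with the auxiliary inequality $\Phi:=hp-\zeta>0$. Using \eqref{Lp}, $p'=e^u-Hp$ and $h'=2\sinh^2r$, we compute
\[
L\Phi=2h'p'+p\,\Delta h=\sinh^2r\,\big[4e^u-2(N-3)\,p\coth r\big]=:f_1 .
\]
As $r\to0$ we have $p\sim e^\alpha r/N$. Since $\zeta(0)=\zeta'(0)=0$, integration of \eqref{Lp} gives
\[
hp\sim\frac{2e^\alpha}{3N}\,r^4,\qquad\zeta\sim\frac{N-1}{4(N+2)}\cdot\frac{2e^\alpha}{3N}\,r^4 .
\]
So $\zeta$ and $\Phi$ are positive for small $r$. Let $(0,b)$ be the maximal interval on which both are positive, and suppose that $b<\infty$. On $(0,b)$ we have $0<\Phi<hp$ and
\[
\big(Sp^2(\zeta/p)'\big)'=S(p\,L\zeta-\zeta\,Lp)=Sp\,\kappa\,\Phi>0 .
\]
Here and below the boundary terms at $r=0$ vanish. Hence $\zeta/p$ is increasing and $\zeta(b)>0$. It remains to show that $\Phi(b)>0$.

If $N\le3$, then $\chi'p\le c_+P_0<4$ by \eqref{chi} and Lemma \ref{l:apriori}. Therefore
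\[
\Delta\Phi\ge f_1-e^uhp\ge e^u\sinh^2r\,(4-\chi'p)>0\qquad\text{on }(0,b),
\]
and $\Phi$ is increasing.

If $N\ge4$, we use instead
\[
\big(Sp^2(\Phi/p)'\big)'=Sp\,(f_1-\kappa\Phi)\ge Sp\,(f_1-f).
\]
Put $x=1/(1+\cosh r)\le\frac12$, so that $\tanh\frac r2=x\sinh r$. By \eqref{theta} and the bound on $\chi'$,
\[
\Theta\coth r\le\frac2N(1-x),\qquad\frac{\Theta\chi'}{\sinh^2r}\le\frac{8x^2}{3N}\le\frac{4x}{3N}.
\]
Together with $R\ge1-P_0$, these inequalities give
\begin{align*}
\frac{\Theta\,(f_1-f)}{p\sinh^2r}&=4R-2(N-3)\,\Theta\coth r-(N-1)\frac{\Theta\chi'}{\sinh^2r}\\
&\ge\frac4N\Big[N-2-\frac4N-(N-3)(1-x)-\frac{N-1}{3}\,x\Big]\\
&=\frac{4(N-4)}{N}\Big[\frac1N+\frac{2x}{3}\Big]\ge0 .
\end{align*}
So $\Phi/p$ is nondecreasing on $(0,b)$.

In both cases $\Phi(b)>0$, which contradicts the maximality of $b$.

\smallskip
{\bf Step 2.} We prove the upper bound. The function $U=e^{-u}$ satisfies $\Delta U=1+Up^2\ge2p\sqrt U$. By Lemma \ref{l:apriori}, $\sqrt U=\Theta/\sqrt Z\ge2\Theta\sqrt{N/(N+2)}$. Furthermore
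\[
c_+/c_-\le2\sqrt{N/(N+2)} .
\]
For $N=2$ this reads $\frac43\le\sqrt2$, and for $N\ge3$ it follows from $c_+/c_-<\frac32<2\sqrt{3/5}$. Thus \eqref{chi} yields $\chi'\le c_-\sqrt U$. By Step 1,
\[
\Delta\Big(\frac{N-1}{2}\,c_-U-\zeta\Big)\ge(N-1)\,p\,\big(c_-\sqrt U-\chi'\big)+e^u\zeta\ge0 .
\]
The function on the left is positive at the pole, hence everywhere. Since $c_-\le\Delta\chi$, the proof is complete.
\end{proof}

As is usual in exact multiplicity problems (see e.g.\ \cite{Ko,OS}), the motion of the zeros of $v$ is governed by the integral of $e^uv^3$. Here $v$ changes sign, and we bound the integral from below by means of a Pohozaev-type identity.

\begin{lemma}\label{l:mono}
If $k\ge1$ and $r_k(\alpha)<\infty$, then $r_k'(\alpha)<-\frac12\,r_k(\alpha)$.
\end{lemma}

\begin{proof}
Let $\mu=1-rH=1-(N-1)\chi$ and
\[
E=S\Big[r\big((v')^2+e^uv^2\big)-\mu\,vv'+\tfrac12\mu'v^2\Big].
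\]
Then $E(0)=0$. Using $Lv=0$, we obtain
\[
E'=Sv^2\Big[e^u(2+ru')+\tfrac12\Delta\mu\Big]=Se^uv^2\Big[2v+\zeta-\tfrac{N-1}{2}\,e^{-u}\Delta\chi\Big].
\]
By Lemma \ref{l:zeta}, $E'<2Se^uv^3$ for $r>0$, except at the zeros of $v$. Next, $z=\partial_\alpha v_\alpha$ solves $Lz=-e^uv^2$, so that $\big(S(v'z-vz')\big)'=Se^uv^3$. Hence, at $r=r_k$,
\[
Sv'z=\int_0^{r_k}Se^uv^3\ds>\tfrac12E(r_k)=\tfrac12\,r_k\,S\,(v')^2 .
\]
The claim follows because $r_k'=-z(r_k)/v'(r_k)$.
\end{proof}

By continuity, Lemma \ref{l:mono} shows that each $r_k:\R\to(0,\infty]$ is nonincreasing. We deduce an interlacing property.

\begin{lemma}\label{l:inter}
Let $\alpha>\beta$ and $j\ge1$.
\begin{itemize}
\item[$(a)$] If $r_j(\beta)<\infty$, then $\rho_j(\alpha,\beta)<r_j(\beta)$.
\item[$(b)$] If $\rho_j(\alpha,\beta)<\infty$, then $r_{j-1}(\beta)<\rho_j(\alpha,\beta)$.
\item[$(c)$] If $\rho_j(\alpha,\beta)<\infty$, then $r_j(\alpha)<\rho_j(\alpha,\beta)$.
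\end{itemize}
\end{lemma}

\begin{proof}
Fix $\alpha$ and let $\rho(s)=\rho_j(\alpha,s)$ for $s\le\alpha$. If $s<\alpha$ and $\rho(s)<\infty$, then
\begin{equation}\label{rho}
\rho'(s)=\frac{v_s(\rho(s))}{(u_\alpha-u_s)'(\rho(s))},
\end{equation}
and the denominator has the sign of $(-1)^j$. In particular, by Lemma \ref{l:mono}, for $i\ge1$ and $s<\alpha$,
\begin{equation}\label{cross}
\rho(s)=r_i(s)<\infty\quad\Longrightarrow\quad(\rho-r_i)'(s)=-r_i'(s)>0 .
\end{equation}

$(a)$ The function $r_j$ is finite on $[\beta,\alpha]$, and $\rho-r_j$ vanishes at $\alpha$. By the symmetry of $\rho_j$, its derivative at $\alpha$ is $-r_j'(\alpha)/2>0$. By \eqref{cross}, its derivative would be positive at any other zero as well. Hence there is no other zero, and $\rho<r_j$ on $[\beta,\alpha)$.

$(b)$ We use induction on $j$, the case $j=1$ being trivial. Suppose that $\rho(\beta)$ is finite and $\rho(\beta)\le r_{j-1}(\beta)$. By \eqref{cross} we may assume, after decreasing $\beta$ slightly, that the inequality is strict. As long as $s\le\beta$ and $\rho(s)<r_{j-1}(s)$, the induction hypothesis gives
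\[
r_{j-2}(s)<\rho_{j-1}(\alpha,s)<\rho(s)<r_{j-1}(s).
\]
Then $v_s(\rho(s))$ has the sign of $(-1)^j$, and $\rho'(s)>0$ by \eqref{rho}. So when $s$ decreases, $\rho$ decreases while $r_{j-1}$ does not, and the inequality $\rho<r_{j-1}$ persists for all $s\le\beta$. Thus $u_s$ meets $u_\alpha$ in $[0,\rho(\beta)]$ for every $s\le\beta$. This is impossible, because $u_s\le s$.

$(c)$ By $(a)$ and $(b)$, we have $r_{j-1}(s)<\rho(s)<r_j(s)$ whenever $s<\alpha$ and $\rho(s)<\infty$. At such points $\rho'(s)<0$ by \eqref{rho}. Hence $\rho$ is finite and decreasing on $[\beta,\alpha]$, and $r_j(\alpha)=\rho(\alpha)<\rho(\beta)$.
\end{proof}

\section{Proofs of Theorems \ref{t:high}, \ref{t:low}, \ref{t:hyp} and of Proposition \ref{p:ex}}\label{s5}

\subsection{Proof of Theorem \ref{t:high}}
$(i)$ By \eqref{conv}, $\Theta'\le1/10$. For $\xi=V^{-2/5}$ we have $\dot\xi=-\frac25\xi$, and therefore
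\[
-\Theta^2\Delta\xi=-\ddot\xi-(1-2\Theta')\dot\xi=\Big(\frac6{25}-\frac45\,\Theta'\Big)\xi\ge\frac4{25}\,\xi .
\]
By Lemma \ref{l:high}, $-\Delta\xi\ge e^{u_\alpha}\xi$, so $u_\alpha$ is stable by \eqref{picone}. Thus $v_\alpha>0$ for all $\alpha$, and the solutions are strictly ordered. The last assertion follows from \eqref{conv2} with $n=10$, since $\psi^{(N-1)/9}$ is convex when $\psi$ is convex and $N\ge10$.

$(ii)$ Convexity of $V^{1/n}$ is preserved when $n$ decreases, so we may assume $2<n<10$. Choose an increasing convex function $\Psi$, smooth on $(0,\infty)$, equal to $r^{(N-1)/(n-1)}$ on $[0,1]$ and affine on $[2,\infty)$. Define $\psi$ by $\psi^{N-1}=\Psi^{n-1}$. On $[2,\infty)$ we have $H=(n-1)/(r-a)$ for some $a<2$. There \eqref{ode} is the Euclidean equation in the real dimension $n$, in the variable $r-a$. By the Appendix, $v_0$ has a zero $b$. Now modify $\Psi$ beyond $b$, keeping it smooth and convex, so that it is an exponential for large $r$. The new model satisfies \eqref{A1}--\eqref{A3}, and $V^{1/n}$ is convex by \eqref{conv2}. Since we still have $v_0(b)=0$, the solution $u_0$ is unstable. \qed

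\subsection{Proof of Theorem \ref{t:low}}
$(i)$ Finiteness follows from Lemma \ref{l:tail}, because the zeros of $w_{\alpha,\beta}$ are simple. Write $\lambda_1=\lambda_1(M)$ and $W_0=(1/\lambda_1+T)^{-1}$. Then
\[
q(\varphi):=\int_M\big(|\nabla_g\varphi|_g^2-W_0\varphi^2\big)\dvg\ge\int_M(\lambda_1-W_0)\varphi^2\dvg,
\]
and $\lambda_1-W_0$ is positive and increasing for $r>0$. We claim that $q(\varphi)\ge c\|\varphi\|_{L^2}^2$ for some $c>0$. Otherwise there are $\varphi_i$ with $\|\varphi_i\|_{L^2}=1$ and $q(\varphi_i)\to0$. They are bounded in $H^1(M)$, and they tend to zero in $L^2(M\setminus B_\delta)$ for every $\delta>0$. This contradicts Rellich's theorem on $B_1$, and the claim follows.

If $\alpha\le\log\lambda_1+\varepsilon$, then \eqref{basic} gives $e^{u_\alpha}\le e^\varepsilon W_0\le W_0+(e^\varepsilon-1)\lambda_1$. So $u_\alpha$ is stable as soon as $(e^\varepsilon-1)\lambda_1\le c$.

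\smallskip
$(ii)$ We count the zeros of $w=w_{\alpha,\beta}$ for $\alpha\ge\beta$, which gives both estimates. All constants depend only on $M$. We use the notation of Lemma \ref{l:emden}, assume $\bar r\ge1$, and set $b=\max\{\beta,\alpha_0\}$.

We first show that $w$ has no zero in $(0,\delta e^{-b/2}]$, for some $\delta\in(0,K)$. By \eqref{basic} and Lemma \ref{l:emden}, there is $c\in(0,1)$ such that
\[
e^{u_\alpha(r)}\ge c\min\{e^\alpha,r^{-2}\}\qquad\text{for }r\le r_*,\ \alpha\ge\alpha_0 .
\]
If $e^\alpha\ge2e^b/c$ and $\delta^2\le c/2$, then $e^{u_\alpha}\ge2e^b>e^{u_\beta}$ on $(0,\delta e^{-b/2}]$. If instead $e^\alpha<2e^b/c$, then $W\le2e^b/c$. In this case \eqref{weq} gives $w\ge1-2e^bT/c$ up to the first zero. Since $T=O(r^2)$ near $0$, the assertion holds for small $\delta$.

In the variable $t=\log r$, equation \eqref{weq} becomes $w_{tt}+(N-2+\epsilon)w_t+r^2Ww=0$. Define a Pr\"ufer angle $\vartheta$ by
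\[
\nu_Nw=\varrho\sin\vartheta,\qquad w_t+\tfrac{N-2}{2}\,w=\varrho\cos\vartheta,\qquad\varrho>0 .
\]
Since $\nu_N^2=2(N-2)-(N-2)^2/4$, we obtain
\[
\vartheta_t=\nu_N+\nu_N\,\frac{\big(r^2W-2(N-2)\big)w^2+\epsilon\,ww_t}{\varrho^2}=\nu_N+O\big(|r^2W-2(N-2)|+|\epsilon|\big).
\]
The zeros of $w$ are the points where $\vartheta\in\pi\mathbb Z$, and there $\vartheta_t=\nu_N>0$. Because $r^2W\le r^2/T$, the derivative $\vartheta_t$ is bounded for $r\le\bar r$. So $w$ has $O(1)$ zeros in $[\delta e^{-b/2},Ke^{-b/2}]$ and in $[r_*,\bar r]$. By Lemma \ref{l:tail} it has at most one zero beyond $\bar r$.

It remains to consider $[Ke^{-b/2},r_*]$. If $\beta\le\alpha_0$, this interval is fixed and contains $O(1)$ zeros. If $\beta>\alpha_0$, Lemma \ref{l:emden} applies on it to both $u_\alpha$ and $u_\beta$, and gives
\[
\vartheta_t=\nu_N+O\big((re^{\beta/2})^{-\gamma}+r\big).
\]
The error has bounded integral in $t$, and the interval has $t$-length $\beta/2+O(1)$. Hence it contains $\nu_N\beta/(2\pi)+O(1)$ zeros. \qed

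\subsection{Proof of Theorem \ref{t:hyp}}
Split $\varphi=\bar\varphi+\varphi^\perp$, where $\bar\varphi$ is the spherical mean of $\varphi$. Then $Q_\alpha(\varphi)=Q_\alpha(\bar\varphi)+Q_\alpha(\varphi^\perp)$. The first positive eigenvalue of $\mathbb S^{N-1}$ is $N-1$, so
\[
Q_\alpha(\varphi^\perp)\ge\int_M\big[(\partial_r\varphi^\perp)^2+(\kappa-e^{u_\alpha})(\varphi^\perp)^2\big]\dvg .
\]
By \eqref{Lp} we can apply \eqref{picone} with $\xi=p$ and $q=e^{u_\alpha}-\kappa$, and we get $Q_\alpha(\varphi^\perp)\ge0$. Hence the Morse index equals $m(\alpha)$.

Since $r_k$ is continuous and nonincreasing, the set $\{r_k<\infty\}$ has the form $(\eta_k,\infty)$. Here $\eta_k\le\eta_{k+1}\le\infty$, and $\eta_1>-\infty$ by Theorem \ref{t:low}-$(i)$. Thus $m(\alpha)$ is the number of indices $k\ge1$ with $\eta_k<\alpha$. If $\eta_k<\infty$, then $r_k(\alpha)\to\infty$ as $\alpha\downarrow\eta_k$. For $\alpha$ close to $\eta_k$, Lemma \ref{l:tail} then forces $r_{k+1}(\alpha)=\infty$. Therefore $\eta_k<\eta_{k+1}$.

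$(i)$ By Theorem \ref{t:low}-$(ii)$, $m(\alpha)\to\infty$ as $\alpha\to\infty$, so all the $\eta_k$ with $k\ge1$ are finite. The same theorem and $m(\eta_k)=k-1$ give $\eta_k=2\pi k/\nu_N+O(1)$.

$(ii)$ By \eqref{blow}, $v_\alpha(e^{-\alpha/2}x)\to(8-x^2)/(8+x^2)$ in $C^1_{\rm loc}$ as $\alpha\to\infty$. The limit has exactly one zero, which is simple. Hence $\eta_1<\infty$ and $e^{\alpha/2}r_2(\alpha)\to\infty$. By Lemma \ref{l:mono}, $e^{\alpha/2}r_2(\alpha)$ is decreasing on $(\eta_2,\infty)$. This is possible only if $\eta_2=\infty$.

$(iii)$ Statements $(a)$, $(b)$ and $(c)$ of Lemma \ref{l:inter} give, respectively, $I(\alpha,\beta)\ge m(\beta)$, $I(\alpha,\beta)\le m(\beta)+1$ and $I(\alpha,\beta)\le m(\alpha)$. \qed

\subsection{Proof of Proposition \ref{p:ex}}
Let $\bar u_\gamma$ and $\bar v_\gamma$ be the Euclidean functions of the Appendix, and let $x_1$ be the first zero of $\bar v_0$. Take $\beta<\alpha$, both slightly larger than $2\log x_1$. Then for $\gamma\in[\beta,\alpha]$ the function $\bar v_\gamma$ has exactly one zero in $(0,1)$, and $\bar v_\gamma(1)<0$. Hence $a(\gamma):=\bar u_\gamma(1)$ satisfies $a(\alpha)<a(\beta)$, and we can choose $\ell$ with
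\[
x_1e^{-a(\beta)/2}<\ell<x_1e^{-a(\alpha)/2}.
\]
For $0<\varepsilon<1$, let $\psi=r$ on $[0,1]$ and $\psi=1+(r-1)/\varepsilon$ on $[1,1+\ell]$. For $x\in[0,\ell]$ we have
\[
u_\gamma'(1+x)=\bar u_\gamma'(1)\Big(\frac{\varepsilon}{x+\varepsilon}\Big)^{N-1}-\int_0^x\Big(\frac{s+\varepsilon}{x+\varepsilon}\Big)^{N-1}e^{u_\gamma(1+s)}\ds,
\]
and a similar formula holds for $v_\gamma$. The first term tends to zero in $L^1(0,\ell)$ as $\varepsilon\to0$, and the kernel is bounded by $1$. By Gronwall's lemma, uniformly on $[0,\ell]$,
\[
u_\gamma(1+x)\to\bar u_{a(\gamma)}(x),\qquad v_\gamma(1+x)\to\bar v_\gamma(1)\,\bar v_{a(\gamma)}(x).
\]
So we can fix $\varepsilon$ such that $v_\beta$ changes sign at least twice in $(0,1+\ell)$, while $v_\alpha$ has exactly one zero there and $v_\alpha(1+\ell)<0$.

Let $\sigma=v_\alpha'/v_\alpha$, and take $K>e^{\alpha/2}$ with $\sigma(1+\ell)>-K$. Continue $\psi$ by $\psi(1+\ell)e^{\Lambda(r-1-\ell)}$, with $\Lambda$ so large that $\psi$ is convex and $H\ge2K$ for $r>1+\ell$. In this region $\sigma'=-\sigma^2-H\sigma-e^{u_\alpha}$, which is at least $K^2-e^\alpha>0$ wherever $\sigma=-K$. Thus $\sigma>-K$ persists, and $v_\alpha$ has no further zero.

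Finally, round off the two corners of $\psi$ on very short intervals, preserving convexity. This changes $H$ by a small amount in $L^1$, and so it changes the solutions by a small amount in $C^1([0,2+\ell])$. The argument with $\sigma$ still applies on $[2+\ell,\infty)$. The resulting model has the required properties. \qed

\section*{Appendix: the Euclidean facts used above}
\setcounter{equation}{0}
\renewcommand{\theequation}{E.\arabic{equation}}

Let $\bar u_\alpha$ solve \eqref{ode} with $\psi(r)=r$, and let $\bar v_\alpha=\partial_\alpha\bar u_\alpha$. Then $\bar u_\alpha(r)=\alpha+\bar u_0(e^{\alpha/2}r)$ and $\bar v_\alpha(r)=\bar v_0(e^{\alpha/2}r)$. On any model $\psi(r)/r\to1$ as $r\to0$, so the integral form of \eqref{ode} and Gronwall's lemma give
\begin{equation}\label{blow}
u_\alpha(e^{-\alpha/2}\,\cdot)-\alpha\to\bar u_0,\qquad v_\alpha(e^{-\alpha/2}\,\cdot)\to\bar v_0\qquad\text{in }C^1_{\rm loc}([0,\infty))\text{ as }\alpha\to\infty .
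\end{equation}
For $N=2$ we have $\bar u_0(x)=-2\log(1+x^2/8)$ and $\bar v_0(x)=(8-x^2)/(8+x^2)$.

Now let $n>2$ be real, and let $u$ solve $u''+\frac{n-1}{r}u'+e^u=0$ for large $r$. As in \cite{JL}, the function $y=u+2t-\log[2(n-2)]$, where $t=\log r$, satisfies
\[
y_{tt}+(n-2)y_t+2(n-2)(e^y-1)=0 .
\]
The energy $\frac12y_t^2+2(n-2)(e^y-1-y)$ is proper, and its derivative is $-(n-2)y_t^2$. By LaSalle's principle,
\begin{equation}\label{focus}
(y,y_t)\to(0,0)\qquad\text{as }t\to\infty .
\end{equation}
The linearized equation is $v_{tt}+(n-2)v_t+2(n-2)e^yv=0$. If $2<n<10$, then $2(n-2)>(n-2)^2/4$, and by Sturm's theorem each of its solutions has infinitely many zeros.

\begin{thebibliography}{99}

\bibitem{Ba} S. Bae, \emph{Entire solutions with asymptotic self-similarity for elliptic equations with exponential nonlinearity}, J. Math. Anal. Appl. 428 (2015).

\bibitem{BN} S. Bae, Y. Naito, \emph{Separation structure of radial solutions for semilinear elliptic equations with exponential nonlinearity}, Discrete Contin. Dyn. Syst. 38 (2018).

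\bibitem{BFGR} E. Berchio, A. Ferrero, D. Ganguly, P. Roychowdhury, \emph{Classification of radial solutions to $-\Delta_gu=e^u$ on Riemannian models}, J. Differential Equations 361 (2023), 417--448; arXiv:2211.10127.

\bibitem{BFG} E. Berchio, A. Ferrero, G. Grillo, \emph{Stability and qualitative properties of radial solutions of the Lane--Emden--Fowler equation on Riemannian models}, J. Math. Pures Appl. 102 (2014), 1--35.

\bibitem{Ch} S. Chandrasekhar, \emph{An Introduction to the Study of Stellar Structure}, University of Chicago Press, 1939.

\bibitem{Fa} A. Farina, \emph{Stable solutions of $-\Delta u=e^u$ on $\R^N$}, C. R. Math. Acad. Sci. Paris 345 (2007), 63--66.

\bibitem{Ha} S. Hasegawa, \emph{Separation phenomena of radial solutions to the Lane--Emden equation on non-compact Riemannian manifolds}, J. Math. Anal. Appl. 510 (2022).

\bibitem{JZ} Y. Jiang, X. Zhou, \emph{Structure of radial solutions to a H\'enon type equation with exponential nonlinearity on the hyperbolic space}, arXiv:2609.24179.

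\bibitem{JL} D.D. Joseph, T.S. Lundgren, \emph{Quasilinear Dirichlet problems driven by positive sources}, Arch. Rational Mech. Anal. 49 (1973), 241--269.

\bibitem{Ko} P. Korman, \emph{Global solution curves for self-similar equations}, J. Differential Equations 257 (2014); arXiv:1610.05152.

\bibitem{MS} M. Muratori, N. Soave, \emph{Some rigidity results for Sobolev inequalities and related PDEs on Cartan--Hadamard manifolds}, arXiv:2103.08240.

\bibitem{NS} K. Nagasaki, T. Suzuki, \emph{Spectral and related properties about the Emden--Fowler equation $-\Delta u=\lambda e^u$ on circular domains}, Math. Ann. 299 (1994), 1--15.

\bibitem{OS} T. Ouyang, J. Shi, \emph{Exact multiplicity of positive solutions for a class of semilinear problem, II}, J. Differential Equations 158 (1999), 94--151.

\bibitem{Te} J.I. Tello, \emph{Stability of steady states of the Cauchy problem for the exponential reaction-diffusion equation}, J. Math. Anal. Appl. 324 (2006), 381--396.

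\end{thebibliography}

\end{document}
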